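\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\da}{d_{\mathrm{avg}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hT}{\widehat{T}}
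\newcommand{\TW}{\mathrm{TW}_1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Universality for Erd\H{o}s-R\'enyi hypergraphs]{Bulk and edge universality for adjacency matrices of Erd\H{o}s-R\'enyi hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local eigenvalue statistics of the adjacency matrix of the Erd\H{o}s-R\'enyi $r$-uniform hypergraph on $n$ vertices, for all hyperedge sizes $2\le r\le(1-\delta)n$. Let $p$ be the hyperedge probability and $\da$ the average degree. When $\da(1-p)\ge r(\log n)^C$, we prove a local semi-circle law, complete delocalisation of all eigenvectors, and GOE statistics at every fixed bulk energy. For the semi-circle law, this condition is necessary up to the logarithmic factor. When $\da(1-p)\ge rn^{1/3}(\log n)^C$, the extreme non-trivial eigenvalues converge to the $\mathrm{Airy}_1$ point process, after an explicit centring that involves the number of hyperedges. Under a deterministic centring, the second eigenvalue undergoes a transition at $r\asymp n^{5/6}$: its fluctuations are Tracy-Widom below this scale, Gaussian above it, and an independent sum of the two at the critical scale. The proofs rest on an integration by parts that exchanges a single vertex of a hyperedge, and on a loop equation whose error is uniform in $r$.
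\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypergraphs and associated matrices}
An $r$-uniform hypergraph on $[n]=\{1,\dots,n\}$ is a family $\cE$ of $r$-element subsets of $[n]$, called hyperedges. Its adjacency matrix $A$ has zero diagonal, and for $i\ne j$ the entry $A_{ij}$ counts the hyperedges containing both $i$ and $j$. Let $\ba_e$ be the indicator vector of a set $e$, and put $h_e=\ind(e\in\cE)$. Then
\[
A=\sum_e h_eQ_e,\qquad Q_e=\ba_e\ba_e^\top-\diag(\ba_e),
\]
where $e$ runs over all $M=\binom nr$ subsets of size $r$. In the Erd\H{o}s-R\'enyi model the $h_e$ are independent Bernoulli variables with mean $p$, and the average degree is $\da=\binom{n-1}{r-1}p$.

Mukherjee, Pal and Talukdar \cite{MPT24} studied this matrix with $r$ allowed to grow linearly in $n$. They obtained a semi-circle limit for the expected spectral distribution when $\da\gg r^7$. They also found the first-order behaviour of the extreme eigenvalues of the centred matrix, for Gaussian weights and, if $r$ is fixed, for hypergraphs with $\da\gg n^{r-2}\log^4n$. Sparser regimes were left open.

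Those results concern the macroscopic scale. The central prediction of random matrix theory, due to Wigner, Dyson and Mehta, concerns the microscopic one: individual eigenvalues should have the statistics of the Gaussian Orthogonal Ensemble (GOE). We prove this for Erd\H{o}s-R\'enyi hypergraphs, in the bulk and at the edge, over the whole range of $r$ considered in \cite{MPT24}.

\subsection{Preliminaries on random matrices}
For a real symmetric $n\times n$ matrix $H$, let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues and $\bv_1,\dots,\bv_n$ corresponding orthonormal eigenvectors. For $z=E+\ii\eta$ with $\eta\neq0$, we write
\[
G=G(z)=(H-z)^{-1},\qquad m=m(z)=n^{-1}\Tr G(z).
\]
For $\eta>0$, the Stieltjes transform $m_{\mathsf{sc}}(z)$ of the standard semi-circle law is the root of $1+zm+m^2=0$ in the upper half-plane. The bulk scaling limit of the GOE is the $\mathrm{Sine}_1$ point process, which we normalise to have intensity $1/\pi$. For the GOE with limiting spectrum $[-2,2]$, the points $n^{2/3}(\lambda_\alpha-2)$ converge to the $\mathrm{Airy}_1$ point process. Its top point has the Tracy-Widom law $\TW$.

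\subsection{Note on asymptotic notation}
The parameters $r$ and $p$ may depend on $n$, and $n$ is always large. We put $L=\log n$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on quantities declared to be fixed. We write $X\preceq Y$, or $X=\tO(Y)$, if $|X|\lesssim L^aY$ with an \emph{absolute} exponent $a$. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the Euclidean or operator norm and the Frobenius norm. The standard basis is $\be_1,\dots,\be_n$.

\subsection{Our random matrix model}
Let $\pi_k$ be the probability that a uniformly random $r$-set contains $k$ given vertices, so that $\pi_2=\frac{r(r-1)}{n(n-1)}$. Set
\begin{equation}\label{eq:par}
q^2=\frac{Mp(1-p)}n=\frac{\da(1-p)}r,\qquad \sigma^2=np(1-p)\binom{n-4}{r-2},\qquad \ell=\frac\sigma q .
\end{equation}
Our object of study is
\begin{equation}\label{eq:H}
H=\sigma^{-1}\big(A+\pi_2|\cE|\,I\big).
\end{equation}
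The number $\pi_2|\cE|$ is the average off-diagonal entry of $A$. So $H$ is the uncentred adjacency matrix, with its empty diagonal filled in by this average, and then rescaled. It has the same eigenvectors as $A$ and, up to scale, the same eigenvalue gaps. The next theorem summarises Section~\ref{sec:main}.

\begin{theorem}
There is an absolute constant $C_0$ such that the following holds whenever $\limsup r/n<1$.
\begin{enumerate}
\item[(i)] If $q^2\ge(\log n)^{C_0}$, then all eigenvectors of $A$ are completely delocalised with high probability, and the eigenvalues of $H$ near any fixed $E\in(-2,2)$ converge, after rescaling, to $\mathrm{Sine}_1$.
\item[(ii)] If $q^2\ge n^{1/3}(\log n)^{C_0}$, then $n^{2/3}(\lambda_2(H)-E_+)$ converges in distribution to $\TW$, for an explicit deterministic $E_+=2+O(1/q)$.
\end{enumerate}
\end{theorem}

The main obstacle is that one hyperedge changes a whole $r\times r$ block. If one integrates by parts in a single $h_e$ and bounds the remainder in absolute value, the estimate for a resolvent entry loses a factor $\sqrt r$. We instead compare rows $i$ and $i'$ of the resolvent, pairing the hyperedges $S\cup\{i\}$ and $S\cup\{i'\}$. Exchanging these two is a perturbation of rank two, and the resulting identity has no loss in $r$. We test it against a bounded function, so that the failure probability grows only polynomially from one spectral scale to the next. This gives the local law at polylogarithmic sparsity. From the local law we derive one approximate loop equation, which serves both in the bulk and at the edge. The limits are then identified by a theorem of Bourgade and Huang \cite{BH26}.

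\subsection{Related works on hypergraph and tensor spectra}
For fixed $r$, the semi-circle law for contracted random tensors is proved in \cite{AGV23}. The global law of \cite{MPT24} was extended to non-uniform hypergraphs in \cite{ABB26}, and bounded degrees are treated in \cite{AP25,BI26}. Mukherjee and Talukdar \cite{MT25} found the edge fluctuations of contractions of Gaussian tensors through an exact distributional representation. Their universality results for other entries are of first order. Spectra of regular hypergraphs are studied in \cite{FL96,DZ21}, and the latter paper contains a local law for random regular hypergraphs in certain regimes. We know of no earlier result on microscopic statistics for Erd\H{o}s-R\'enyi hypergraphs with $r\ge3$.

\subsection{Related works on sparse and dependent Hermitian matrices}
The graph case $r=2$ is well understood. Local laws were proved in \cite{EKYY13,HKM19}. Bulk universality was proved in \cite{EKYY12,HLY15}, and recently for $np\ge(\log n)^{2+\varepsilon}$ in \cite{HK26}. Lee and Schnelli \cite{LS18} obtained the Tracy-Widom law for $np\ge n^{1/3+\varepsilon}$, and the exponent $1/3$ is sharp \cite{HLY20}. The universality theorems for correlated matrices in \cite{EKS19,AEKS20} need bounded moments of the normalised entries and sufficiently weak correlations. The first requirement fails for very sparse hypergraphs. The second fails when $r$ grows polynomially, as noted in \cite{MPT24}.

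We borrow several ideas. Switchings and the dyadic bootstrap were used for regular graphs in \cite{BKY17}. Resolvent estimates by cumulant expansion go back to \cite{KKP96}; see also \cite{HKR18}. The corrected self-consistent polynomial follows \cite{LS18}, and the use of loop equations for sharp moment bounds follows \cite{BMP22}. The passage from a local law to bulk universality through loop equations is carried out for graphs in \cite{BH26,HK26}.

\subsection{Organisation of the paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Appendix~\ref{sec:aux} records the tools quoted from the literature. Appendix~\ref{sec:misc} contains three computations about a uniformly random subset.

\section{Main results}\label{sec:main}

The constant $C_0$ below is absolute and sufficiently large.

\begin{assumption}\label{ass}
For some fixed $\delta>0$, we have $2\le r\le(1-\delta)n$ and $q^2\ge(\log n)^{C_0}$.
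\end{assumption}

\subsection{Local semi-circle law and delocalisation}

\begin{theorem}[Local law]\label{thm:local}
There is an absolute constant $C_1$ such that, under Assumption~\ref{ass}, the following hold with probability at least $1-\exp(-(\log n)^2)$.
\begin{enumerate}
\item[(i)] For all $z=E+\ii\eta$ with $|E|\le4$ and $1/n\le\eta\le1$,
\[
\max_{i,j}|G_{ij}-m\delta_{ij}|+|1+zm+m^2|\le(\log n)^{C_1}\Big(\frac1{\sqrt{n\eta}}+\frac1q\Big).
\]
\item[(ii)] $\|\bv_\alpha\|_\infty\le(\log n)^{C_1}n^{-1/2}$ for every $\alpha$.
\item[(iii)] $|\lambda_\alpha|\le2+o(1)$ for every $\alpha\ge2$.
\end{enumerate}
\end{theorem}

Since $1+zm+m^2=(m-m_{\mathsf{sc}})(m-1/m_{\mathsf{sc}})$, part (i) also bounds $|G_{ij}-m_{\mathsf{sc}}\delta_{ij}|$ when $E$ stays in a compact subset of $(-2,2)$. Part (iii) shows that the two outliers found in \cite{MPT24} for $r\ge4$ are created by centring: the adjacency matrix itself has no outlier other than its Perron eigenvalue.

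\begin{remark}
Assumption~\ref{ass} is necessary up to the logarithmic factor. Let $p\le1/2$, $r\to\infty$ and $\da\ll r$. Adding the diagonal matrix of degrees to $A$ gives a matrix of rank at most $|\cE|$, which is $o(n)$ with high probability. A degree fluctuates by at most $\sqrt{\da}\ll\sigma$. So the spectral distribution of $H$ collapses to a point. For fixed $r$ and $\da\le(1-\varepsilon)\log n$, isolated vertices give localised eigenvectors.
\end{remark}

\subsection{Universality in the bulk}

\begin{theorem}[Bulk statistics]\label{thm:bulk}
Suppose Assumption~\ref{ass} holds. Fix $E\in(-2,2)$ and put $\rho=\frac12\sqrt{4-E^2}$. Then $\sum_\alpha\delta_{n\rho(\lambda_\alpha-E)}$ converges in distribution, in the vague topology, to the $\mathrm{Sine}_1$ point process.
\end{theorem}

\subsection{Asymptotics for the edge eigenvalues}
The Bernoulli cumulants, divided by the variance, are
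\[
\varkappa_2=1,\quad\varkappa_3=1-2p,\quad\varkappa_4=1-6p(1-p),\quad\varkappa_5=(1-2p)(1-12p(1-p)).
\]
For $j\ge2$, define
\begin{equation}\label{eq:tj}
t_j=\ell^{-j}\Big[\big((r-1)(1-\tfrac rn)+\pi_2\big)^j+(r-1)(\pi_2-1)^j+(n-r-1)\pi_2^j\Big],
\end{equation}
and put $b_j=\varkappa_jt_jq^{2-j}$ for $j=3,4,5$. We have $t_j=O(1)$. The function $x^{-1}+x+b_3x^2+b_4x^3+b_5x^4$ has critical points $x_\pm=\pm1+O(1/q)$. Let $E_\pm$ be its values there, so that
\[
E_\pm=\pm2+b_3\pm(b_4-b_3^2)+O(q^{-3}).
\]

\begin{theorem}[Edge statistics]\label{thm:edge}
Suppose Assumption~\ref{ass} holds and $q^2\ge n^{1/3}(\log n)^{C_0}$. For every fixed $k$, each of the vectors
\[
n^{2/3}(\lambda_2-E_+,\dots,\lambda_{k+1}-E_+)\quad\text{and}\quad n^{2/3}(E_--\lambda_n,\dots,E_--\lambda_{n-k+1})
\]
converges in distribution to the top $k$ points of the $\mathrm{Airy}_1$ point process.
\end{theorem}

Undoing the random shift in \eqref{eq:H} produces a transition that graphs do not have.

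\begin{corollary}[Transition at $r\asymp n^{5/6}$]\label{cor:A}
Under the hypotheses of Theorem~\ref{thm:edge}, put
\[
\chi_n=\frac{n^{2/3}}\sigma\big(\lambda_2(A)-\sigma E_++\pi_2Mp\big),\qquad \gamma_n=\frac{n^{7/6}\pi_2}{\ell}\sim\frac{n^{1/6}\sqrt{r(r-1)}}{n-r}.
\]
Let $\zeta$ be a standard Gaussian independent of $\TW$. If $rn^{-5/6}\to\gamma\in[0,\infty)$, then $\chi_n\xrightarrow{d}\TW+\gamma\zeta$. If $rn^{-5/6}\to\infty$, then $\chi_n/\gamma_n\xrightarrow{d}\zeta$.
\end{corollary}

\begin{example}
For fixed $r$ and $p\to0$, we have $\sigma^2\sim(r-1)\da$ and $\sigma E_+=2\sigma+r-2+o(1)$. The same shift $r-2$ appears in the spectra of regular hypergraphs \cite{FL96,DZ21}.
\end{example}

\begin{remark}
We have not optimised $C_0$, and for $r=2$ the bulk result of \cite{HK26} has a better exponent. We do not treat the regime $\da\asymp r$, the edge fluctuations when $q^2\lesssim n^{1/3}$, or the Laplacian and centred matrices of \cite{MPT24}.
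\end{remark}

\section{Proofs}\label{sec:proofs}

Assumption~\ref{ass} is in force throughout. Only finitely many exponents are hidden in the symbols $\preceq$, and none of them depends on $C_0$. We choose $C_0$ last, so that $X\preceq1/q$ implies $X=o(1/L)$.

\subsection{Preliminary estimates}
Put $c=r/n$, $\bu=\bone/\sqrt n$, $\bu_c=\sqrt c\,\bu$ and $\Pi=I-\bu\bu^\top$. We write $\langle\cdot\rangle$ for the average over all $r$-sets $e$, with $H$ held fixed. Counting the sets that contain two given vertices and avoid two others gives
\begin{equation}\label{eq:ell}
\ell^2=n^2(\pi_2-2\pi_3+\pi_4)\asymp r^2 .
\end{equation}
Let $X_e=(Q_e+\pi_2I)/\ell$ and $\hX_e=\Pi X_e\Pi$. Then $H=q^{-1}\sum_eh_eX_e$, and $\langle X_e\rangle=(n\pi_2/\ell)\bu\bu^\top$ with $n\pi_2/\ell\asymp c$. Hence
\[
H=W+f\bu\bu^\top,\qquad W=\frac1q\sum_e(h_e-p)X_e,\qquad f\gtrsim qr .
\]
We often use the Ward identity $\|G\bw\|^2=\im(\bw^\top G\bw)/\im z$ for real $\bw$.

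Let $\cV$ be a finite set of real vectors of norm at most $1$, and put $\|B\|_\cV=\max_{\bw,\bw'\in\cV}|\bw^\top B\bw'|$. Call a matrix \emph{$\cV$-bounded} if it is a linear combination of the matrices $\bw\bw'^\top$, $\bw,\bw'\in\cV$, whose coefficients have absolute sum $O(1)$.

\begin{lemma}\label{lem:pert}
Let $X$ be real, symmetric and $\cV$-bounded, and suppose $\|G\|_\cV\preceq1$. Let $\tilde G$ and $\tilde m$ correspond to $H+X/q$. Then
\[
\|\tilde G-G\|_\cV\preceq\frac1q,\qquad\max_{\bw\in\cV}\|\tilde G\bw\|\le2\max_{\bw\in\cV}\|G\bw\|,\qquad|\tilde m-m|\lesssim\frac1{nq}\max_{\bw\in\cV}\|G\bw\|^2 .
\]
\end{lemma}

\begin{proof}
The identity $\tilde G=G-GX\tilde G/q$ gives $\|\tilde G-G\|_\cV\lesssim\|G\|_\cV\|\tilde G\|_\cV/q$. So $\|\tilde G\|_\cV\le2\|G\|_\cV$, and the first bound follows. For the other two, apply the same identity to $\bw$, and take its trace.
\end{proof}

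Write $u_\alpha=|\bu_c\cdot\bv_\alpha|$ and $g_\alpha=(\lambda_\alpha-z)^{-1}$.

\begin{lemma}\label{lem:apriori}
On an event $\Omega_0$ of probability at least $1-\exp(-L^4)$, we have
\begin{gather*}
\max_{i,j}|W_{ij}|\preceq n^{-1/2}+q^{-1},\qquad\lambda_1\ge f/2,\qquad\max_{\alpha\ge2}|\lambda_\alpha|\le2+o(1),\\
\|\bv_1\|_\infty\lesssim n^{-1/2},\qquad\sum_{\alpha\ge2}u_\alpha^2\preceq\frac1{nq^2}.
\end{gather*}
On $\Omega_0$, for non-real $|z|\le5$ and real $\bw$ with $\|\bw\|\le1$, we also have
\begin{equation}\label{eq:u}
\bw^\top G\bu_c\preceq\frac{1+\|G\bw\|}{q\sqrt n},\qquad\|G\bu_c\|\preceq\frac{1+\|G\|}{q\sqrt n},\qquad\sum_\alpha|g_\alpha|u_\alpha^2\preceq\frac1{q^2n|\im z|}+\frac1n .
\end{equation}
\end{lemma}

\begin{proof}
The entry $W_{ij}$ has variance $O(1/n)$ and summands $O(1/q)$. The coordinate $(W\bu)_i$ has variance $O(c)$ and summands $O(1/(q\sqrt n))$. Bernstein's inequality gives the bound on $W_{ij}$, as well as $\|W\bu\|_\infty\preceq\sqrt c$ and so $\|W\bu\|\preceq\sqrt r$.

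Apply Theorem~\ref{thm:BvH} to $\Pi W\Pi$, with $t=2L^4$. Here $s^2=1+o(1)$ by Lemma~\ref{lem:hat}(i), $v^2\lesssim1/n$ by Lemma~\ref{lem:cov}, and $R\lesssim1/q$. Thus $\|\Pi W\Pi\|\le2+o(1)$, and interlacing gives $\lambda_2\le2+o(1)$. For a unit vector $\bx$ with $\bx\cdot\bu=t$,
\[
\bx^\top H\bx\ge ft^2/2-2|t|\,\|W\bu\|-\|\Pi W\Pi\|\ge-2\|W\bu\|^2/f-\|\Pi W\Pi\| .
\]
So $\lambda_n\ge-2-o(1)$. Also $\lambda_1\ge\bu^\top H\bu\ge f-\|W\bu\|$. The identity $(\lambda_\alpha-f)\,\bv_\alpha\cdot\bu=\bv_\alpha\cdot W\bu$ gives $\sum_{\alpha\ge2}u_\alpha^2\lesssim c\|W\bu\|^2/f^2\preceq1/(nq^2)$.

The entries of $H$ are non-negative, and its row sums are $f+\tO(\sqrt r)\le(1+1/L)\lambda_1$. For $k=\lceil L\rceil$ this gives $\|\lambda_1^{-k}H^k\bu\|_\infty\lesssim n^{-1/2}$. That vector is within $(3/\lambda_1)^k\le1/n$ of $(\bv_1\cdot\bu)\bv_1$, and $|\bv_1\cdot\bu|=1-o(1)$. This bounds $\bv_1$.

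Finally, \eqref{eq:u} follows from the spectral decomposition of $G$. Use Cauchy-Schwarz for $\alpha\ge2$, and $|g_1|\lesssim1/(qr)$, $u_1^2\le c$ for $\alpha=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
For $z=E+\ii\eta$, put
\[
\omega=\frac1{n\eta},\qquad\Lambda=\sqrt\omega+\frac1q,\qquad\Gamma(z)=\max_{i,j}|G_{ij}|,\qquad D=I+(z+m)G .
\]

\begin{proposition}\label{prop:rows}
There is an absolute constant $C_2$ such that, for $|E|\le4$, $1/n\le\eta\le1$ and all $i\ne i'$ and $j$,
\[
\bbP\big(|D_{ij}-D_{i'j}|>2L^{C_2}\Lambda\big)\le n^{C_2}\big(\bbP(\Gamma(z)>12)+\exp(-L^3)\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the exchange identity.} Let $\bd=\be_i-\be_{i'}$ and
\[
R=D_{ij}-D_{i'j}=(H\bd)^\top G\be_j+m\,\bd^\top G\be_j .
\]
Let $S$ range over the $(r-1)$-subsets of $[n]\setminus\{i,i'\}$, with average $\langle\cdot\rangle_S$. Put $\by=\ba_S/\sqrt r$ and $S+i=S\cup\{i\}$. Hyperedges containing both $i$ and $i'$ affect only these two coordinates of $H\bd$. Therefore
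\[
H\bd=\frac{\sqrt r}\sigma\sum_S(h_{S+i}-h_{S+i'})\,\by+(W_{ii}-W_{ii'})\,\bd .
\]
For $t\in[0,1]$, let $H^{S,t}$ be $H$ with $(h_{S+i},h_{S+i'})$ replaced by $(t,1-t)$. Its $t$-derivative is $(\sqrt r/\sigma)(\bd\by^\top+\by\bd^\top)$. Write $\partial_S$ for differentiation in the direction $\bd\by^\top+\by\bd^\top$. Every function $\varphi$ satisfies
\[
\bbE[(h_{S+i}-h_{S+i'})\varphi(H)]=p(1-p)\,\bbE[\varphi(H^{S,1})-\varphi(H^{S,0})].
\]
So, for any smooth function $\Phi$ of $H$,
\begin{equation}\label{eq:ibp}
\bbE[R\Phi]=\nu\int_0^1\bbE\big\langle\partial_S(\by^\top G\be_j\,\Phi)(H^{S,t})\big\rangle_S\,dt+\bbE\big[(m+W_{ii}-W_{ii'})\,\bd^\top G\be_j\,\Phi\big],
\end{equation}
where $\nu=r\binom{n-2}{r-1}\big/\big(n\binom{n-4}{r-2}\big)\asymp1$. Exactly $\binom{n-4}{r-2}$ of the sets $S$ contain one given vertex and avoid another. Hence
\begin{equation}\label{eq:yy}
\nu\langle\by\by^\top\rangle_S=\frac1n\big(I-\be_i\be_i^\top-\be_{i'}\be_{i'}^\top\big)+\nu'\bu'\bu'^\top,\qquad\bu'=\bu_c-\frac{\sqrt r}n(\be_i+\be_{i'}),
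\end{equation}
with $0\le\nu'\lesssim1$.

\emph{Step 2: estimates on the event $\Omega_0\cap\{\Gamma\le12\}$.} By the Ward identity and \eqref{eq:u}, we have $\|G\be_k\|^2\lesssim n\omega$, $\be_k^\top G\bu'\preceq\sqrt\omega$ and $\bu'^\top G\bu'\preceq\sqrt\omega$. Define $\psi>0$, depending on $S$, by
\[
\psi^2=\Lambda^2+\sum_{k\in\{i,i',j\}}\Big(|\by^\top G\be_k|^2+\frac1r\sum_{l\in S}|G_{kl}|^2\Big).
\]
Then \eqref{eq:yy} gives
\begin{equation}\label{eq:avgS}
\nu\langle\by^\top G\by\rangle_S=m+\tO(\Lambda),\qquad\langle\psi^2\rangle_S\preceq\Lambda^2 .
\end{equation}
Let $\cV=\{\be_1,\dots,\be_n,\by\}$. By Lemma~\ref{lem:ld}, all but a fraction $\exp(-L^3)$ of the sets $S$ satisfy $\|G\|_\cV\preceq1$. Fix such an $S$. Then $\psi\preceq1$, and $\|G\bw\|^2\preceq n\omega$ for $\bw\in\cV$.

The matrix $X=q(H^{S,t}-H)$ is a combination of $X_{S+i}$ and $X_{S+i'}$ with coefficients in $[-1,1]$, and
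\[
\ell X_{S+i}=r\by\by^\top+\sqrt r(\by\be_i^\top+\be_i\by^\top)-\diag(\ba_S)+\pi_2I .
\]
So $X$ is $\cV$-bounded and Lemma~\ref{lem:pert} applies. The same formula shows that $(GXG)_{kl}\preceq\psi$ for $k,l\in\{i,i',j\}$. A tilde will denote evaluation at $H^{S,t}$. From $\tilde G-G=-GXG/q+GX\tilde GXG/q^2$ and $\tilde m-m\preceq\omega/q$ we obtain
\begin{equation}\label{eq:dR}
\tilde R-R\preceq\psi/q\preceq1/q .
\end{equation}
The derivatives we need are
\[
\partial_S(\bw^\top G\bw')=-(\bw^\top G\by)(\bd^\top G\bw')-(\bw^\top G\bd)(\by^\top G\bw'),\qquad\partial_Sm=-\tfrac2n\by^\top G^2\bd .
\]
By Lemma~\ref{lem:pert}, $\by^\top\tilde G\be_k\preceq\psi$ for $k\in\{i,i',j\}$. Hence, at $H^{S,t}$,
\begin{equation}\label{eq:der}
\partial_SR\preceq\psi,\qquad\partial_S(\by^\top G\be_j)=-(\by^\top G\by)(\bd^\top G\be_j)+\tO(\psi),
\end{equation}
where the right-hand sides are evaluated at $H$.

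\emph{Step 3: a bounded test function.} Choose an absolute $a$ such that \eqref{eq:dR} gives $|\tilde R-R|\le L^a/q$. Put $K=(L^a\Lambda)^{-1}$ and $\tau=L^{C_2}\Lambda$. For $\vartheta\in\{\pm1,\pm\ii\}$, take
\[
\Phi=F(\re\vartheta R),\qquad F(x)=\big(1+\exp(-K(x-\tau))\big)^{-1}.
\]
We have $0<F'\le KF$ and $K|\tilde R-R|\le1$. So $\tilde\Phi\le3\Phi$ and $\tilde\Phi-\Phi\preceq K\psi^2\Phi$. Together with \eqref{eq:der}, this gives
\[
\partial_S(\by^\top G\be_j\,\Phi)(H^{S,t})=-(\by^\top G\by)(\bd^\top G\be_j)\Phi+\tO\big((\psi+K\psi^2)\Phi\big).
\]
Insert this in \eqref{eq:ibp}. By \eqref{eq:avgS} the terms containing $m$ cancel, and $W_{ii}-W_{ii'}\preceq\Lambda$ on $\Omega_0$.

It remains to count the exceptional $H$ and $S$. Since $\|G\|\le n$, $K\le n$ and $\Phi\le1$, all factors in \eqref{eq:ibp} other than $W_{ii}-W_{ii'}$ are deterministically $n^{O(1)}$. That factor has bounded variance, and we treat it on $\Omega_0^c$ by Cauchy-Schwarz. We conclude that, for an absolute $b$ not depending on $\tau$,
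\[
|\bbE[R\Phi]|\le L^b\Lambda\,\bbE\Phi+n^b\big(\bbP(\Gamma>12)+\exp(-L^3)\big).
\]
On the other hand, $xF(x)\ge\frac\tau2F(x)-(|x|+\tau)\exp(-K\tau/2)$ for all real $x$. Take $C_2$ large enough that $\tau\ge4L^b\Lambda$ and $K\tau\ge2L^3$. Then
\[
\bbE\Phi\le n^{O(1)}\big(\bbP(\Gamma>12)+\exp(-L^3)\big),
\]
with an absolute exponent. Since $\bbP(\re\vartheta R\ge\tau)\le2\bbE\Phi$, summing over $\vartheta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\Omega_0$ holds, that $\Gamma(z)\le12$, and that $|D_{ij}-D_{i'j}|\le2L^{C_2}\Lambda$ for all indices. By \eqref{eq:u},
\[
\frac1n\sum_{i'}D_{i'j}=\frac1n+\frac{z+m}{\sqrt r}\,\bu_c^\top G\be_j\preceq\Lambda .
\]
So $D_{ij}\preceq\Lambda$ for all $i,j$. Let $\eta_*=L^a/n$, with an absolute $a$ so large that these bounds are $o(1)$ for $\eta\ge\eta_*$. For such $\eta$, averaging the diagonal gives $1+zm+m^2\preceq\Lambda$. This forces $|m|\le5$ and $|z+m|\gtrsim1$. Since $G=(D-I)/(z+m)$, we get
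\begin{equation}\label{eq:ll}
\max_{i,j}|G_{ij}-m\delta_{ij}|+|1+zm+m^2|\preceq\Lambda,\qquad|m|\le5,\qquad\Gamma\le6 .
\end{equation}

The Ward identity gives $|\partial_\eta G_{ij}|\le\Gamma/\eta$, and therefore
\begin{equation}\label{eq:mono}
\Gamma(E+\ii\eta')\le(\eta/\eta')\,\Gamma(E+\ii\eta)\qquad(\eta'\le\eta).
\end{equation}
Put $\epsilon(\eta)=\bbP(\Gamma(E+\ii\eta)>6)$, which vanishes for $\eta\ge1/2$. By \eqref{eq:mono} and Proposition~\ref{prop:rows}, the probability that \eqref{eq:ll} fails at $\eta\in[\eta_*,1]$ is at most $n^{O(1)}(\epsilon(2\eta)+\exp(-L^3))$. In particular, $\epsilon(\eta)$ obeys this bound. Iterating $O(L)$ times, we find that \eqref{eq:ll} fails with probability at most $\exp(O(L^2)-L^3)$.

The resolvent is $n^2$-Lipschitz in $z$. A union bound over a net thus gives an event $\Omega\subset\Omega_0$, with $\bbP(\Omega)\ge1-\exp(-L^2)$, on which \eqref{eq:ll} holds for all $|E|\le4$ and $\eta_*\le\eta\le1$ (with $o(1)$ to spare in the last two bounds before passing to the net). For $1/n\lesssim\eta\le\eta_*$, \eqref{eq:mono} gives $\Gamma\preceq1\preceq\Lambda$. This proves (i). Part (iii) and the case $\alpha=1$ of (ii) are in Lemma~\ref{lem:apriori}. For $\alpha\ge2$, we have $\bv_\alpha(i)^2\le\eta_*\im G_{ii}(\lambda_\alpha+\ii\eta_*)\le6\eta_*$.
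\end{proof}

\subsection{An approximate loop equation}
We keep the event $\Omega$, and write $\bbE_\Omega[\,\cdot\,]=\bbE[\ind_\Omega\,\cdot\,]$. Define
\[
\cP(z,m)=1+zm+m^2-b_3m^3+b_4m^4-b_5m^5 .
\]
Fix $k\ge0$ and $\kappa\in(0,1)$. Let $1/n\le\eta\le n^{-1/2}$, and let $z=z_0,z_1,\dots,z_k$ satisfy $|\re z_i|\le4$ and $\kappa\eta\le|\im z_i|\le\eta/\kappa$. Write $G_i=G(z_i)$ and $m_i=m(z_i)$, with $G=G_0$ and $m=m_0$. Define $\omega$ and $\Lambda$ from $\eta$ as before, and put
\[
\Psi^2=n^{-2}\max_i\|G_i\|_F^2\asymp\omega\max_i|\im m_i| .
\]
Let $\phi$ be a polynomial in $k$ variables, of fixed degree and with coefficients $n^{O(1)}$. Evaluating $\phi$ and its derivatives at $(m_1,\dots,m_k)$, set
\[
\Phi=\phi,\qquad\cD_1=\sum_{|\beta|\ge1}|\partial^\beta\phi|\,\Psi^{2|\beta|},\qquad\cD_0=|\Phi|+\cD_1 .
\]

\begin{proposition}\label{prop:loop}
Uniformly in these parameters,
\begin{multline}\label{eq:loop}
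\bbE_\Omega\bigg[\Big(\cP(z,m)+\frac{m'(z)}n\Big)\Phi+\frac2{n^3}\sum_{i=1}^k\Tr(GG_i^2)\,\partial_i\phi\bigg]\\
\preceq\bbE_\Omega\bigg[\Big(\frac1n+\frac{\Lambda\Psi+\Lambda^3}q\Big)\cD_0+\Big(\frac1n+\frac\Lambda q\Big)\cD_1\bigg]+\exp(-L^2/2).
\end{multline}
The exponent hidden in $\preceq$ does not depend on $k$ or on the degree of $\phi$.
\end{proposition}

\begin{proof}
Steps 1--3 take place on $\Omega$.

\emph{Step 1: a priori bounds.} By \eqref{eq:ll}, an interval of length $\eta_*$ in $[-4,4]$ contains $O(n\eta_*)$ eigenvalues. Together with Lemma~\ref{lem:apriori} and Theorem~\ref{thm:local}, this gives, at each $z_i$,
\[
\frac1n\sum_\alpha|g_\alpha|\preceq1,\qquad\max_l|G_{ll}-m|\preceq\Lambda,\qquad n^{-1/2}\lesssim\Psi\preceq\Lambda\lesssim1 .
\]
Let $\by_e=\ba_e/\sqrt r$, so that $\langle\by_e\rangle=\bu_c$, and let $\cV_e=\{\be_1,\dots,\be_n,\by_e,\bu_c\}$. Use Theorem~\ref{thm:local}(ii) and Hoeffding's inequality for sampling without replacement. They show that all but a fraction $\exp(-L^3)$ of the sets $e$ satisfy $(\by_e-\bu_c)\cdot\bv_\alpha\preceq n^{-1/2}$ for every $\alpha$. We call these $e$ typical. All quantities averaged below are deterministically $n^{O(1)}$. So atypical $e$ and the event $\Omega^c$ are accounted for by the last term of \eqref{eq:loop}, and we ignore them.

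For typical $e$ and $\bw\in\cV_e$, we have $(\bw\cdot\bv_\alpha)^2\preceq1/n$ for $\alpha\ge2$, and $|g_1|(\bw\cdot\bv_1)^2\preceq1/n$. Using also \eqref{eq:u} and $\|G_i\|\le n\Psi$, we get
\begin{equation}\label{eq:dict}
\|G_i\|_{\cV_e}\preceq1,\quad\|G_i\bw\|\preceq\sqrt n\,\Psi,\quad\bw^\top G_i\bu_c\preceq\frac\Psi q,\quad\|G_i\bu_c\|\preceq\frac{\sqrt n\,\Psi}q .
\end{equation}

Let $\partial_e$ denote differentiation in the direction $X_e$. Put $T_j=\Tr[\Pi(X_eG)^j]$ and $\hT_j=\Tr[(\hX_eG)^j]$. Then $\partial_e^aT_1=(-1)^aa!\,T_{a+1}$. The matrix $X_e$ is $\cV_e$-bounded, and
\[
\bu\bu^\top X_e=\frac{r-1}\ell\,\bu_c\by_e^\top+\frac{\pi_2}{c\ell}\,\bu_c\bu_c^\top,\qquad\bu^\top X_e\bu=O(c).
\]
So $X_e-\Pi X_e$ and $X_e-\hX_e$ are $\cV_e$-bounded, with a factor $\bu_c$ in every term. By \eqref{eq:dict},
\begin{equation}\label{eq:proj}
T_1-\Tr(X_eG)\preceq\Psi/q,\qquad T_j-\hT_j\preceq\Psi/q\quad(j\le5).
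\end{equation}
By Lemma~\ref{lem:pert}, at any matrix $H+tX_e/q$ with $|t|\le1$ we have $T_j\preceq1$ for $j\le6$, and $\partial_e^jm_i\preceq\Psi^2$ for $1\le j\le5$. Moreover, $m_i$ moves by at most $\Psi^2$. Taylor's formula and the chain rule then give, at any such matrix,
\begin{equation}\label{eq:dPhi}
|\Phi|\lesssim\cD_0,\qquad\partial_e^j\Phi\preceq\cD_1\quad(1\le j\le5).
\end{equation}

\emph{Step 2: second-order averages.} We use Lemma~\ref{lem:cov} and its notation $[B]$. By \eqref{eq:dict},
\[
[G]\preceq n^{-1/2}+\Psi/q,\qquad[G_i^2/n]\preceq\Psi^2(n^{-1/2}+1/q).
\]
Since $\partial_em_i=-n^{-1}\Tr(X_eG_i^2)$, Lemma~\ref{lem:cov} and \eqref{eq:proj} give
\begin{equation}\label{eq:T1}
\langle|T_1|^2\rangle\preceq\Psi^2,\qquad\langle T_1\,\partial_em_i\rangle=-\frac2{n^3}\Tr(GG_i^2)+\tO\Big(\Big(\frac1n+\frac\Psi q\Big)\Psi^2\Big).
\end{equation}
Since $\langle X_e\rangle$ is a bounded multiple of $\bu_c\bu_c^\top$, we also have
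\begin{equation}\label{eq:meanm}
\langle\partial_em_i\rangle\preceq\Psi^2/q^2 .
\end{equation}

Next, write $T_2=\sum_{\alpha,\beta}g_\alpha g_\beta\Tr(X_eB)\Tr(X_eB')$. Here $B$ and $B'$ are the symmetric parts of $\bv_\alpha\bv_\beta^\top$ and $\bv_\alpha(\Pi\bv_\beta)^\top$. We have $2\Tr(BB')=(1+\delta_{\alpha\beta})\bv_\beta^\top\Pi\bv_\beta$ and, by delocalisation,
\[
[B][B']\preceq n^{-3}+n^{-1}(u_\alpha^2+u_\beta^2)+u_\alpha^2u_\beta^2 .
\]
Sum over $\alpha,\beta$ using the last bound of \eqref{eq:u}. The main term is $n^{-2}(\Tr G\,\Tr\Pi G+\Tr\Pi G^2)$, and we remove $\Pi$ from it by \eqref{eq:u} and \eqref{eq:dict}. The result is
\begin{equation}\label{eq:T2}
\langle T_2\rangle=m^2+\frac{m'}n+\tO\Big(\frac1n+\frac\omega{q^2}\Big).
\end{equation}

\emph{Step 3: higher-order averages.} We claim that
\begin{equation}\label{eq:Tj}
\begin{gathered}
\langle|\hT_2-t_2m^2|\rangle\preceq\Lambda,\qquad\langle\hT_3\rangle=t_3m^3+\tO(\Lambda\Psi+\Lambda^3),\\
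\langle\hT_j\rangle=t_jm^j+\tO(\Lambda^2)\quad(j=4,5).
\end{gathered}
\end{equation}
Write $G=mI+G^{\rm d}+G^{\rm o}$, where $G^{\rm d}$ is diagonal and traceless and $G^{\rm o}$ has zero diagonal. Let $Y=|\hX_e|^{1/2}$, so that $\hX_e=Y\Sigma Y$ with $\|\Sigma\|\le1$. With $K^{\rm d}=YG^{\rm d}Y$ and $K^{\rm o}=YG^{\rm o}Y$,
\[
\hT_j=\Tr\big[\big(\Sigma(mY^2+K^{\rm d}+K^{\rm o})\big)^j\big].
\]
By Lemma~\ref{lem:hat}(ii) and \eqref{eq:dict}, we have $\|Y\|_F\lesssim1$ and $\|YGY\|_F\preceq1$. Hence $\|K^{\rm d}\|_F\preceq\Lambda$ and $\|K^{\rm o}\|_F\preceq1$. Lemma~\ref{lem:hat}(iii) gives $\langle\|K^{\rm o}\|_F^2\rangle\lesssim\Psi^2$.

Expand the power, and bound the trace of a product by the product of the Frobenius norms. This gives the first claim at once. The term with no factor $K^{\rm d}$ or $K^{\rm o}$ is $t_jm^j$. By Lemma~\ref{lem:hat}(i), the terms with exactly one such factor have total average
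\[
jm^{j-1}\frac{t_j}{n-1}\Tr[\Pi(G-m)]=jm^{j-1}\frac{t_j}{n-1}(m-\bu^\top G\bu)\preceq\frac1n+\frac\omega{q^2}\lesssim\Lambda\Psi+\Lambda^3 .
\]
Terms with at least two such factors have average $\tO(\Lambda^2)$. This improves to $\tO(\Lambda\Psi)$ if one of the factors is $K^{\rm o}$. For $j=3$, two kinds of term remain. The one with three factors $K^{\rm d}$ is $\tO(\Lambda^3)$. Those with two sum to $3m\Tr(\hX_e^2G^{\rm d}\hX_eG^{\rm d})$, whose average is $\tO(1/n)$ by Lemma~\ref{lem:hat}(iv). This proves \eqref{eq:Tj}.

\emph{Step 4: the cumulant expansion.} Since $\Pi W=\Pi H$,
\[
\frac1n\Tr(\Pi WG)=1+zm-\frac1n-\frac zr\,\bu_c^\top G\bu_c .
\]
On $\Omega$, this is $1+zm+\tO(1/n+\omega/q^2)$. Now apply Lemma~\ref{lem:cum} to each $h_e$, and recall that $Mp(1-p)=nq^2$. We obtain
\[
\bbE\Big[\frac1n\Tr(\Pi WG)\,\Phi\Big]=\sum_{j=1}^4\frac{\varkappa_{j+1}}{q^{j-1}}\sum_{a=0}^j\frac{(-1)^a}{(j-a)!}\,\bbE\langle T_{a+1}\,\partial_e^{j-a}\Phi\rangle+\tO(q^{-4}\bbE_\Omega\cD_0),
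\]
where the remainder has been bounded by \eqref{eq:dPhi}. We treat the terms as follows, using $1/q\le\Lambda$ and $\omega\le\Lambda^2$.
\begin{itemize}
\item The terms with $a=j$ are given by \eqref{eq:T2}, \eqref{eq:Tj} and \eqref{eq:proj}. Their sum is $(1+zm-\cP-m'/n)\Phi$, with error $\tO(1/n+(\Lambda\Psi+\Lambda^3)/q)\,|\Phi|$.
\item The term $(j,a)=(1,0)$ is $-2n^{-3}\sum_i\Tr(GG_i^2)\partial_i\phi+\tO((1/n+\Lambda/q)\cD_1)$, by \eqref{eq:T1}.
\item The term $(2,0)$ is $\tO(\Psi\cD_1/q)$, by \eqref{eq:T1} and \eqref{eq:dPhi}.
\item In the term $(2,1)$, replacing $T_2$ by $t_2m^2$ costs $\tO(\Lambda\cD_1/q)$. What is left is $\tO(\cD_1/q^3)$, by \eqref{eq:meanm}.
\item The terms with $j\ge3$ and $a<j$ are $\tO(\cD_1/q^2)$.
\end{itemize}
Adding these up gives \eqref{eq:loop}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bulk} and \ref{thm:edge}}
In both proofs we verify the hypothesis of Theorem~\ref{thm:BH}, and use its notation $\mathcal L_k$ and $\cR$. We take $\phi=\prod_{i=1}^k\fs_n(w_i)$, regarded as a polynomial in $m_1,\dots,m_k$. Note that
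\[
\frac1n\Tr(GG_i^2)=\partial_{z_i}\frac{m(z)-m(z_i)}{z-z_i}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Put $z=E+w/(n\rho)$ and $\fs_n(w)=(m(z)+E/2)/\rho$. This function has the form required in Theorem~\ref{thm:BH}, with points $n\rho(\lambda_\alpha-E)$. Take $\eta=1/n$. On $\Omega$ we have $m\preceq1$, so
\[
\cP(z,m)=\rho^2(\fs_n(w)^2+1)+\tO(1/q+1/n).
\]
Hence the integrand on the left of \eqref{eq:loop} is $\rho^2\mathcal L_k+o(1)\cR^k$, with $V=1$. On the right, $\Lambda,\Psi\preceq1$. Also $\Psi^2\lesssim1+\cR$, so $\cD_0,\cD_1\lesssim(1+\cR)^k$. It follows that $\bbE_\Omega\mathcal L_k=o(1)\,\bbE_\Omega(1+\cR)^k$, and Theorem~\ref{thm:BH} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The substitution $(z,m,b_3,b_5)\mapsto(-z,-m,-b_3,-b_5)$ preserves the form of \eqref{eq:loop} and exchanges the two edges. So it suffices to treat the upper edge.

Take $\eta=n^{-2/3}$. Then $\omega=n^{-1/3}$ and $\Lambda\lesssim n^{-1/6}$. Since $n^{1/6}/q\le L^{-C_0/2}$, the left side of \eqref{eq:loop} is at most
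\begin{equation}\label{eq:edgeerr}
o(1)\,\bbE_\Omega\big[(\Psi^2+n^{-2/3})\cD_0+n^{-1/3}\cD_1\big]+\exp(-L^2/3)
\end{equation}
in absolute value. By the definition of $E_+$, the polynomial $\cP(E_+,\cdot)$ has a double root at $m_*=-x_+=-1+O(1/q)$. Thus
\begin{equation}\label{eq:factor}
\cP(z,m)=(m-m_*)^2U(m)+(z-E_+)m,
\end{equation}
where $U-1$ and $U'$ are $O(1/q)$ on the disc $|m|\le5$. On $\Omega$, the value $m(z)$ lies in this disc.

\emph{Convergence of the point process.} Put $z=E_++n^{-2/3}w$ and $\fs_n(w)=n^{1/3}(m(z)-m_*)$. The points are now $n^{2/3}(\lambda_\alpha-E_+)$. By \eqref{eq:factor},
\[
n^{2/3}\cP(z,m)=\fs_n(w)^2-w+o(1)(1+|\fs_n(w)|^2).
\]
So $n^{2/3}$ times the integrand on the left of \eqref{eq:loop} is $\mathcal L_k+o(1)(1+\cR)^{k+2}$, with $V(w)=-w$. We also have
\[
\Psi^2\lesssim n^{-2/3}\cR,\qquad\cD_0\lesssim(1+\cR)^k,\qquad\cD_1\lesssim n^{-1/3}(1+\cR)^k .
\]
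By \eqref{eq:edgeerr}, $\bbE_\Omega\mathcal L_k=o(1)\,\bbE_\Omega(1+\cR)^{k+2}$. Theorem~\ref{thm:BH} gives vague convergence to $\mathrm{Airy}_1$.

\emph{No point escapes to the right.} Vague convergence does not control the largest points, so we bound $\lambda_2$ separately. Let $z=E+\ii n^{-2/3}$, where $E=E_++xn^{-2/3}\le4$ and $x\ge1$. Put
\[
\sP=n^{2/3}|\cP(z,m)|,\qquad\sI=n^{1/3}\im m,\qquad\sJ=n^{1/3}|\partial_m\cP(z,m)| .
\]
We claim that, on $\Omega$,
\begin{equation}\label{eq:IJ}
\sJ\lesssim\sqrt x+\sqrt{\sP},\qquad\sI\lesssim(1+\sP)/\sqrt x .
\end{equation}
The first bound follows from \eqref{eq:factor}, which gives $|m-m_*|^2\lesssim|\cP|+|z-E_+|$. For the second, the real polynomial $\cP(E,\cdot)$ is positive at $-5$ and at $0$, and equals $(E-E_+)m_*<0$ at $m_*$. So it has real roots $\mu_1<m_*<\mu_2$ in $[-5,0]$. Its second derivative is $2+o(1)$ on the disc $|m|\le5$, so it equals $(1+o(1))(m-\mu_1)(m-\mu_2)$ there. Evaluating at $m_*$ shows that $\mu_2-\mu_1\gtrsim\sqrt{E-E_+}$. Therefore
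\[
\sqrt{E-E_+}\,\im m\lesssim|\cP(E,m)|\le|\cP(z,m)|+5n^{-2/3},
\]
which proves \eqref{eq:IJ}.

Now apply Proposition~\ref{prop:loop} with $z_1=z$, $z_2=\bar z$ and $\phi=\cP(z,m_1)\cP(\bar z,m_2)^2$. Then $\cP\Phi=|\cP|^4$ and $\Psi^2=n^{-2/3}\sI$. With $\Xi=\sum_{l\ge1}|\partial_m^l\cP|\Psi^{2l}$, we have
\[
\cD_0\lesssim(|\cP|+\Xi)^3,\qquad\cD_1\lesssim\Xi(|\cP|+\Xi)^2 .
\]
Since $\sI,\sJ\lesssim n^{1/3}$, we also have $n^{2/3}\Xi\lesssim\sI$ and $n\Xi\lesssim(1+\sJ)\sI$. The other terms on the left of \eqref{eq:loop} are controlled by $|m'|/n\le\Psi^2$ and $n^{-3}|\Tr GG_i^2|\le n^{-1/3}\Psi^2$. So \eqref{eq:edgeerr}, followed by \eqref{eq:IJ}, gives
\begin{align*}
\bbE_\Omega\sP^4&\lesssim1+\bbE_\Omega\big[(1+\sI)(\sP+\sI)^3+(1+\sJ)\,\sI\,(\sP+\sI)^2\big]\\
&\lesssim1+\bbE_\Omega(1+\sP)^{7/2}+x^{-1/2}\,\bbE_\Omega(1+\sP)^4 .
\end{align*}
For $x$ larger than a constant $x_0$, this implies $\bbE_\Omega\sP^4\lesssim1$, and hence $\bbE_\Omega\sI^4\lesssim x^{-2}$.

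An eigenvalue within $n^{-2/3}$ of $E$ forces $\sI\ge1/2$. Also $\lambda_2\le3$ on $\Omega$. Summing over unit steps in $x$, we obtain
\[
\bbP\big(\Omega\cap\{\lambda_2>E_++xn^{-2/3}\}\big)\lesssim1/x\qquad(x\ge x_0).
\]
The point corresponding to $\lambda_1$ tends to $+\infty$. The last bound and vague convergence therefore give the joint convergence of the next $k$ points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Put $\xi_n=(|\cE|-Mp)/(q\sqrt n)$ and $\chi_n^\circ=n^{2/3}(\lambda_2(H)-E_+)$. By \eqref{eq:H}, $\chi_n=\chi_n^\circ-\gamma_n\xi_n$. So it is enough to show that $(\chi_n^\circ,\xi_n)\xrightarrow{d}(\TW,\zeta)$.

Fix a real $t$, and tilt the law by $\exp(t\xi_n)$. This gives another Erd\H{o}s-R\'enyi hypergraph, in which the odds $p/(1-p)$ are multiplied by $\exp(t/(q\sqrt n))=1+o(n^{-2/3})$. Hence $q$, $\sigma$ and $E_+$ change by factors $1+o(n^{-2/3})$. The proof of Theorem~\ref{thm:edge} is unaffected by such a change in $q$, so $\chi_n^\circ\xrightarrow{d}\TW$ under the tilted law as well. Since $\bbE\exp(t\xi_n)\to\exp(t^2/2)$, every bounded continuous $F\ge0$ satisfies
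\[
\bbE[\exp(t\xi_n)F(\chi_n^\circ)]\longrightarrow\exp(t^2/2)\,\bbE F(\TW).
\]
Convergence of these moment generating functions for all $t$ gives the joint limit.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:aux}

Apart from the inequalities of Bernstein, Hoeffding and Freedman, we use three known results. The first is the case $\beta=1$ of the two convergence criteria of Bourgade and Huang, specialised to finite configurations.

\begin{theorem}[{\cite[Theorems 1.9 and 1.12]{BH26}}]\label{thm:BH}
Let $\fs_n(w)=\theta_n+\sum_{\alpha=1}^n(x_\alpha-w)^{-1}$, where the $x_\alpha$ are random real points and $\theta_n$ is a real constant. Let $V(w)=1$ or $V(w)=-w$. For non-real $w_0,\dots,w_k$, put $\cR=\max_i|\fs_n(w_i)|$ and
\begin{align*}
\mathcal L_k={}&\big(\fs_n'(w_0)+\fs_n(w_0)^2+V(w_0)\big)\prod_{i=1}^k\fs_n(w_i)\\
&+2\sum_{i=1}^k\partial_{w_i}\frac{\fs_n(w_0)-\fs_n(w_i)}{w_0-w_i}\prod_{j\ne0,i}\fs_n(w_j).
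\end{align*}
Suppose there are events $\Omega_n$ with $\bbP(\Omega_n)\to1$ such that, for every $k\ge0$,
\[
\bbE[\ind_{\Omega_n}\mathcal L_k]=o(1)\big(1+\bbE[\ind_{\Omega_n}\cR^{k+2}]\big)
\]
uniformly for $w_0,\dots,w_k$ in compact subsets of $\mathbb C\setminus\mathbb R$. Then $\sum_\alpha\delta_{x_\alpha}$ converges in distribution in the vague topology. The limit is $\mathrm{Sine}_1$ if $V=1$, and $\mathrm{Airy}_1$ if $V(w)=-w$.
\end{theorem}

The second combines \cite[Theorem 2.6]{BvH24} with the Gaussian norm bound of \cite{BBvH23}.

\begin{theorem}[Sharp matrix Bernstein inequality]\label{thm:BvH}
Let $Z$ be a sum of independent centred real symmetric $n\times n$ matrices, each of norm at most $R$. Put $s^2=\|\bbE Z^2\|$ and $v^2=\sup_{\|B\|_F\le1}\bbE(\Tr ZB)^2$, the supremum being over real symmetric $B$. For an absolute constant $C$ and all $t\ge1$,
\[
\bbP\Big(\|Z\|>2s+C\big((vs)^{1/2}(\log n)^{3/4}+vt^{1/2}+R^{1/3}s^{2/3}t^{2/3}+Rt\big)\Big)\le Cn\exp(-t).
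\]
\end{theorem}

The third is the cumulant expansion of \cite{KKP96}, for a Bernoulli variable.

\begin{lemma}\label{lem:cum}
If $h$ is Bernoulli with mean $p$ and $\varphi\in C^5[0,1]$, then
\[
\bbE[(h-p)\varphi(h)]=p(1-p)\bigg(\sum_{j=1}^4\frac{\varkappa_{j+1}}{j!}\,\bbE\varphi^{(j)}(h)+O\big(\|\varphi^{(5)}\|_\infty\big)\bigg),
\]
with an absolute implied constant.
\end{lemma}

Indeed, the formula is exact for polynomials of degree at most four. The Taylor remainder is handled by the identity $\bbE[(h-p)\varphi(h)]=p(1-p)(\varphi(1)-\varphi(0))$.

\section{Miscellaneous results and proofs}\label{sec:misc}

\begin{lemma}\label{lem:cov}
For a complex symmetric matrix $B$, put
\[
[B]=n^{-1}\Big(\sum_i|B_{ii}|^2\Big)^{1/2}+n^{-1/2}\|B\bu_c\|+|\bu_c^\top B\bu_c| .
\]
Then $\langle\Tr(X_eB)\Tr(X_eB')\rangle=2n^{-2}\Tr(BB')+O([B][B'])$ for all complex symmetric $B$ and $B'$.
\end{lemma}

\begin{proof}
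Let $\varrho_i=\sum_{j\ne i}B_{ij}$, and define $\varrho'$ in the same way from $B'$. Sort pairs of index pairs by the size of their intersection. The covariance over $e$ of $\Tr(Q_eB)$ and $\Tr(Q_eB')$ is then
\[
2(\pi_2-2\pi_3+\pi_4)\sum_{i\ne j}B_{ij}B'_{ij}+4(\pi_3-\pi_4)\sum_i\varrho_i\varrho_i'+(\pi_4-\pi_2^2)\sum_i\varrho_i\sum_j\varrho_j' .
\]
Divide by $\ell^2$. By \eqref{eq:ell}, the first term becomes $2n^{-2}\Tr(BB')+O([B][B'])$. The other two become $O([B][B'])$, because $\pi_3\lesssim c^3$, $|\pi_4-\pi_2^2|\lesssim c^3/n$ and $\sqrt c\,\|\varrho\|\le n[B]$. Finally, the mean of $\Tr(X_eB)$ is a bounded multiple of $\bu_c^\top B\bu_c$.
\end{proof}

\begin{lemma}\label{lem:hat}
Let $\bx=\ba_e-c\bone=\sqrt r(\by_e-\bu_c)$, $Y=|\hX_e|^{1/2}$ and $Z_e=r^{-1}\bx\bx^\top+r^{-1}\diag(\ba_e)+n^{-1}I$.
\begin{enumerate}
\item[(i)] For $j\ge2$, $\Tr\hX_e^j=t_j$ and $\langle\hX_e^j\rangle=t_j\Pi/(n-1)$. Also $t_2=1+O(1/n)$.
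\item[(ii)] $\|Y\|_F\lesssim1$, and $\|YBY\|_F^2\lesssim\Tr(Z_eBZ_eB^*)$ for every matrix $B$.
\item[(iii)] If $B$ is complex symmetric with zero diagonal, then $\langle\|YBY\|_F^2\rangle\lesssim n^{-2}\|B\|_F^2$.
\item[(iv)] If $\Delta$ is diagonal and traceless, then $|\langle\Tr(\hX_e^2\Delta\hX_e\Delta)\rangle|\lesssim\|\Delta\|^2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\bu^\perp$ is the orthogonal sum of three subspaces: the span of $\bx$, the zero-sum vectors supported on $e$, and the zero-sum vectors supported off $e$. On these, $\ell\hX_e$ acts as the scalars $(r-1)(1-c)+\pi_2$, $\pi_2-1$ and $\pi_2$, respectively. This gives $\Tr\hX_e^j=t_j$. Both $t_2\ell^2$ and $\ell^2$ equal $r(r-1)(1-c)^2+O(r^2/n)$. The matrix $\langle\hX_e^j\rangle$ commutes with permutations and annihilates $\bu$, so it is a multiple of $\Pi$. This proves (i).

The same decomposition shows that $|\hX_e|\le CZ_e$ as positive semi-definite matrices. Since $\Tr Z_e\le3$ and $\|YBY\|_F^2=\Tr(|\hX_e|B|\hX_e|B^*)$, we get (ii).

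For (iii), let $a_k$ and $x_k$ be the coordinates of $\ba_e$ and $\bx$, and put $w_k=a_k/r+1/n$. Then
\[
\Tr(Z_eBZ_eB^*)=\frac{|\bx^\top B\bx|^2}{r^2}+\frac2r\sum_kw_k|(B\bx)_k|^2+\sum_{k\ne l}w_kw_l|B_{kl}|^2 .
\]
In the next two displays, all indices are distinct. From $x_k^2\le a_k+c^2$ we get
\[
\langle w_kw_l\rangle\lesssim n^{-2},\qquad\langle x_k^2\rangle\le c,\qquad\langle x_k^2x_l^2\rangle+\langle a_kx_l^2\rangle\lesssim c^2 .
\]
By exchangeability and $\sum_kx_k=0$, summing over an index that occurs only once gives
\[
|\langle x_kx_l\rangle|\lesssim\frac cn,\qquad|\langle x_k^2x_lx_{l'}\rangle|+|\langle a_kx_lx_{l'}\rangle|\lesssim\frac{c^2}n,\qquad|\langle x_kx_{k'}x_lx_{l'}\rangle|\lesssim\frac{c^2}{n^2}.
\]
Expand the squares and apply Cauchy-Schwarz. Each of the three terms has average $O(n^{-2}\|B\|_F^2)$.

For (iv), symmetry gives $\langle(\hX_e^2)_{kl}(\hX_e)_{kl}\rangle=\alpha\delta_{kl}+\beta$ for some scalars $\alpha$ and $\beta$. The row sums of $X_e$ are $O(1)$ and its diagonal entries are $O(1/n)$, so $(\hX_e)_{kk}=O(1/n)$. By (i), $\alpha+\beta=O(n^{-2})$ and $n\alpha+n^2\beta=t_3=O(1)$. Hence $\alpha=O(n^{-2})$. As $\Delta$ is traceless, the average in (iv) equals $\alpha\sum_k\Delta_{kk}^2$.
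\end{proof}

\begin{lemma}\label{lem:ld}
Let $S$, $\by$ and $\bu'$ be as in the proof of Proposition~\ref{prop:rows}. Let $G$ be a deterministic complex symmetric matrix with $\|G\|_{\{\be_1,\dots,\be_n,\bu'\}}\preceq1$. Then $\|G\|_{\{\be_1,\dots,\be_n,\by\}}\preceq1$ for all but a fraction $\exp(-L^3)$ of the sets $S$.
\end{lemma}

\begin{proof}
Select each vertex other than $i$ and $i'$ independently with probability $c'=(r-1)/(n-2)$. The selected set has size $r-1$ with probability at least $1/n$, and given this it is uniform. So it suffices to prove the bound for this set, with failure probability $n^{O(1)}\exp(-L^4)$.

Write $\by=(c'/c)\bu'+\bx/\sqrt r$. The entries of $\bx$ are independent, centred and bounded by $1$, with variance $O(c)$. Bernstein's inequality gives $\bw\cdot\bx\preceq\sqrt r\,\|\bw\|_\infty$ for any deterministic $\bw$. Therefore $\bx^\top G\be_k$, $\bx^\top G\bu'$ and the partial sums $\varphi_k=\sum_{l<k}G_{kl}x_l$ are all $\tO(\sqrt r)$. It also gives $\sum_kx_k^2\preceq r$.

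It remains to bound $\bx^\top G\bx=\sum_kG_{kk}x_k^2+2\sum_k\varphi_kx_k$. The first sum is $\tO(r)$. In the second, replace $\varphi_k$ by $0$ whenever it exceeds the bound just obtained. The result is a martingale with increments $\tO(\sqrt r)$ and predictable variance $\tO(r^2)$. Freedman's inequality shows that it is $\tO(r)$. Hence $\by^\top G\be_k$ and $\by^\top G\by$ are $\tO(1)$.
\end{proof}

\end{document}
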